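# Every 1-planar graph has a rectangle visibility representation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every 1-planar graph can be represented by disjoint axis-parallel rectangles so that adjacent vertices see each other horizontally or vertically. Given a 1-planar drawing, the representation can be computed in linear time on a grid of quadratic area. The best previous result used T-shaped polygons, and the question was open even for boxes standing on a plane. We also show that the theorem fails for strong visibility, and that some edges may need linearly many crossings.

We then settle the version in which the embedding must be preserved. We give an exact min–max formula for the number of reflex corners per polygon that a connected 1-plane graph requires. For 3-connected graphs we achieve the optimal bound of four in linear time, which answers two questions of Liotta, Montecchiani and Tappini.

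## 1. Introduction

A *rectangle visibility representation* (RVR) of a graph assigns pairwise disjoint closed axis-parallel rectangles to the vertices. Each edge is a horizontal or vertical *line of sight*: a segment that joins non-corner boundary points of its two rectangles and otherwise avoids all rectangles. Lines of sight may cross each other. As usual in this area, non-adjacent vertices are allowed to see each other. If no such pair does, the representation is *strong*.

Allowing orthogonal polygons instead of rectangles gives an *ortho-polygon visibility representation* (OPVR). Its *vertex complexity* is the largest number of reflex corners of one polygon.

A graph is *1-planar* if it can be drawn with at most one crossing per edge. A *1-plane* graph comes with such an embedding, including a choice of outer face.

### Previous results

Planar graphs have RVRs [17], and even strong ones [18]. A graph with an RVR has thickness at most two and, for n ≥ 5 vertices, at most 6n − 20 edges [8]. All 1-planar graphs meet these conditions. A series of papers has asked how simple their vertex shapes can be.

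**When the embedding may change.**

- Biedl, Liotta and Montecchiani [3] showed that 4-connected 1-planar graphs have an RVR after deleting at most one edge. They also found 1-planar graphs that have no RVR with at most one crossing per edge.
- For the subclass of IC-planar graphs, Liotta and Montecchiani [12] used L-shapes and Brandenburg [5] used rectangles.
- For all 1-planar graphs, the best result we know is Brandenburg's representation by T-shapes, which have two reflex corners [5].
- Angelini et al. [1] obtained rectangles by placing them in parallel planes in space. They, and earlier Arleo et al. [2], asked whether every 1-planar graph has a *2.5D box visibility representation*. This uses boxes standing on a common plane, with lines of sight parallel to the two axes of that plane.

**When the embedding is fixed.** Let vc(G) be the least vertex complexity of an embedding-preserving OPVR of a 1-plane graph G.

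- The graphs with vc(G) = 0 are characterized by three obstructions, called B, W and T [3]. We define them in Section 2.
- Di Giacomo et al. [6] computed vc(G) by network flow. They showed that it can be Ω(n), but is at most 12 for 3-connected graphs.
- For 3-connected graphs, Liotta, Montecchiani and Tappini [13] achieved complexity 5 in Õ(n^{10/7}) time and gave examples that need 4. They asked to close this gap and to improve the running time.

### New results

**Theorem 1.** *Every 1-planar graph has a rectangle visibility representation. Given a 1-plane embedding with n vertices, such a representation on an O(n) × O(n) grid can be computed in O(n) time.*

Extruding the rectangles to boxes of equal height answers the question of [1, 2]. Two natural strengthenings of Theorem 1 are false.

**Theorem 2.** *(a) There is a 1-planar graph with no strong RVR.*

*(b) For infinitely many n there is an n-vertex 1-planar graph such that every RVR of it has an edge with Ω(n) crossings.*

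For fixed embeddings, we extend the characterization in [3] from complexity zero to every complexity. Give B- and T-obstructions weight 1, and W-obstructions weight 2. For a family 𝓕 of obstructions, let w(𝓕) be its total weight and P(𝓕) its set of poles.

**Theorem 3.** *For every connected 1-plane graph G,*

$$
\mathrm{vc}(G)=\max_{\mathcal F}\left\lceil \frac{w(\mathcal F)}{|P(\mathcal F)|}\right\rceil ,
$$

*where 𝓕 ranges over the nonempty families of obstructions with pairwise disjoint interiors. The maximum is taken to be 0 if G has no obstruction.*

**Theorem 4.** *Every 3-connected 1-plane graph has an embedding-preserving OPVR of vertex complexity at most 4. One can be computed in O(n) time on an O(n) × O(n) grid.*

The bound 4 is best possible by [13].

### Method

From [3] we take the use of rectangular duals in which crossings are rectangles with four neighbours, and the decomposition along separating triangles. The augmentation by parallel edges follows [4].

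The new step in Theorem 1 is that each piece of the decomposition can be drawn between two or three prescribed walls, even when it is bounded by an obstruction. We temporarily delete one edge of a boundary crossing. We then recover that edge through a thin channel that runs across the whole piece.

Theorem 3 comes from analysing the cuts of the flow network of [6]. Theorem 4 refines the idea in [13] of charging obstructions to poles and subdividing edges.

## 2. Conventions

Input graphs are simple. As usual, adjacent edges of a 1-plane graph do not cross. The *planarization* G^× has the *real* vertices of G and one vertex for each *crossing*. Each crossing is joined by four *half-edges* to four distinct real vertices.

A *turn* is a path u, p, z formed by two half-edges that are consecutive around a crossing p. Its *front* is the side on which the other two half-edges leave p.

An *obstruction* is a cycle of G^× of one of the following kinds, in which the front of every turn is on the bounded side.

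- **B:** one turn u, p, z and the edge uz of G, which may be crossed.
- **W:** two turns.
- **T:** three turns.

The real vertices on the cycle are its *poles*. Its open bounded side is its *interior*.

**Theorem BLM** [3]. *A 1-plane graph has an embedding-preserving RVR if and only if it has no obstruction. In that case one can be computed in linear time.*

A *triangulation* is a connected loopless multigraph on the sphere in which every face is bounded by a 3-cycle. We allow K₃. A triangulation is *prime* if it is simple and every 3-cycle bounds a face. A prime triangulation is K₃, is K₄, or has at least six vertices. Cutting a simple triangulation along all its non-facial 3-cycles gives a tree of prime *pieces*, which can be computed in linear time [9].

We use the rectangular dual theorem in the following form.

**Theorem RD** [10, 11]. *Let T be a prime triangulation with at least six vertices, and let vwt and vwb be the two faces at an edge vw. For some integer M = O(|V(T)|), the square [−1, M+1]² can be dissected into rectangles with integer corners, one per vertex, so that:*

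- *v = [−1,0] × [−1,M+1] and w = [M,M+1] × [−1,M+1];*
- *b = [0,M] × [−1,0] and t = [0,M] × [M,M+1];*
- *two rectangles share a segment exactly when they are adjacent in T − vw;*
- *no four rectangles meet at a point, and the points where three meet correspond to the faces other than vwt and vwb.*

*The dissection can be computed in linear time.*

## 3. Proof of Theorem 1

### 3.1 Marked triangulations

A *marked triangulation* is a triangulation T together with an independent set of vertices called *crossings*. The other vertices are *real*. We require two conditions.

- **(M1)** Each crossing has degree four and four distinct neighbours. Its two pairs of opposite neighbours are called its *diagonals*.
- **(M2)** No diagonal is an adjacent pair of T, and no two crossings have a common diagonal.

The *tasks* of T are the adjacent pairs of real vertices, the diagonals, and the vertex sets of the faces that have three real vertices.

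**Lemma 5.** *Let G be a connected 1-plane graph with n ≥ 3 vertices. In O(n) time one can construct a marked triangulation of size O(n) in which every edge of G is a task.*

*Proof.* Start with G^×. For each turn u, p, z, add an edge uz just behind the turn, even if this creates parallel edges. All faces at crossings are now triangles. In every other face, add a new real vertex and join it to every corner of the face. The result is a triangulation satisfying (M1).

The diagonals are distinct edges of G, so no two crossings share one. If a diagonal of a crossing p is an adjacent pair, delete p and draw its other diagonal as an edge in the resulting quadrangle. Both pairs remain tasks. The new edge is not a diagonal of any other crossing, so one pass establishes (M2). The adjacency tests can be done together by bucket sorting. ∎

### 3.2 Layouts and insertion

A *layout* consists of an axis-parallel box K and disjoint rectangles in its interior. The left and right sides of K, and possibly its bottom side, are *walls*. The rectangles and walls are labelled by distinct vertices.

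Let z be an interior point of K outside all rectangles. We say that z *sees* a vertex in one of the four axis directions if the ray from z in that direction first hits the rectangle or wall of that vertex, at a non-corner point.

- A *witness for a pair* is a point that sees its two vertices in opposite directions.
- A *witness for a triple* is a point that sees its three vertices. Two of the three directions are then opposite.

Being a witness with given directions is an open condition. Any point close enough to the top left corner of K is a witness for the two opposite walls, and also for the triple of walls if there are three.

A layout *solves* T if its labels are the real vertices of T and every task has a witness, except possibly the pairs consisting of two perpendicular walls.

**Lemma 6 (insertion).** *Let z be a witness for a set S in a layout L. Let L′ be a layout whose walls are labelled by S and whose other labels do not occur in L. Suppose the opposite walls of L′ are the two vertices of S that z sees in opposite directions. Then L′ can be inserted into L so that every set with a witness in L or in L′ still has a witness.*

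*Proof.* For each set that has a witness in L, including S, fix a witness that shares neither coordinate with z. This is possible by openness.

Choose a box K′ around z so small that all its points see S in the same directions as z, and no axis-parallel line through a fixed witness meets K′. Rotate, reflect and scale L′ onto K′ so that each wall faces the vertex with the same label. Then erase these walls.

The rays from the fixed witnesses miss K′, so they are unaffected. A ray of L′ that ended on a wall now continues to the correct vertex of L. ∎

Our goal is the following statement.

**Proposition 7.** *Let T be a marked triangulation.*

**(A)** *If T is simple and uvw is a face with three real vertices, then T is solved by a layout with left wall v, right wall w and bottom wall u.*

**(B)** *If v and w are adjacent real vertices, then T is solved by a layout with left wall v, right wall w and no bottom wall.*

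In (A), any of the three vertices can be prescribed as the bottom wall. This freedom is what allows Lemma 6 to be applied recursively.

### 3.3 Prime triangulations

To *open* a crossing is to delete it and draw one of its diagonals as an edge.

**Lemma 8.** *In a prime marked triangulation other than the octahedron, every crossing can be opened so that the result is a prime marked triangulation with at least six vertices.*

*Proof.* Let the crossing p have neighbours v, w, y, x in cyclic order. By (M2), either choice of diagonal gives a simple marked triangulation.

If choosing wx creates a non-facial 3-cycle, then w and x have a common neighbour z ∉ {p, v, y}. If choosing vy also creates one, then v and y have a common neighbour z′ ∉ {p, w, x}. The cycles pwzx and pvz′y cross at p, so they meet again. This forces z = z′.

By primality, zvw, zwy, zyx and zxv are then faces, so the triangulation is the octahedron. Hence one of the two choices is prime. It has at least five vertices, and therefore at least six. ∎

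**Lemma 9.** *For prime T, statement (A) holds. Statement (B) holds for prime T if both faces at vw contain a crossing.*

*Proof.* Let vwt and vwb be the faces at vw, with b = u in case (A).

*Small cases of (A).* For K₃ use no rectangle, and for K₄ use a single rectangle.

Suppose T is the octahedron and t is a crossing, with neighbours v, w, y, x in cyclic order. In K = [0,5]², put

x = [1,3] × [3,4] and y = [2,4] × [1,2].

These rectangles see each other and all three walls. The points (0.5, 3.5), (1.5, 1.5) and (4.5, 1.5) are witnesses for uvx, uxy and uwy. So this layout solves T. From now on we exclude these three cases.

*Step 1: make t and b real.* Suppose t is a crossing, with neighbours v, w, y, x in cyclic order. Open it by Lemma 8. Up to symmetry the new edge is wx, so x takes over the role of t.

Exactly one task is lost, namely the diagonal vy. It joins a side wall to a neighbour y ∉ {v, w} of the new t. Call y the *upper exceptional vertex*.

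If b is a crossing, open it in the same way. This gives a *lower exceptional vertex*.

We must check that Lemma 8 applies both times in case (B). If T were the octahedron, the crossings t and b would have the same diagonals, contrary to (M2). Suppose the first opening produced the octahedron. There x would be antipodal to b, and y would be antipodal to v. So vy would be a diagonal of both original crossings, again contrary to (M2).

We now have a prime marked triangulation T* with at least six vertices, in which t and b are real.

*Step 2: shrink a rectangular dual.* Apply Theorem RD to T*. The rectangle of a crossing has exactly four neighbours, so each of its sides is covered by a single neighbour. Neighbours on consecutive sides form a face with the crossing. Hence its diagonals are the pairs on opposite sides.

Delete the rectangles of the crossings. Move every side of every other rectangle inwards by 1/4, with two exceptions. The top side of the upper exceptional vertex and the bottom side of the lower exceptional vertex move by only 1/8.

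Every task of T now has a witness:

- For an adjacent real pair other than vw, take the midpoint of a unit grid segment on their former common boundary.
- For a diagonal of a remaining crossing, take the centre of a unit grid cell of the deleted rectangle.
- For a real face not containing the edge vw, the three rectangles formerly met in a T-junction. Take the point on its stem at distance 1/2 from the junction.
- For vw and vwt, take a point just above t.
- Consider the diagonal lost at the top. The upper exceptional vertex y touched t and is neither v nor w, so its top side was at height M. After shrinking, the horizontal line at height M − 3/16 meets only v, y and w. Thus y sees both v and w. The diagonal lost at the bottom is recovered in the same way, at height 3/16.

The only task not listed is uvw in case (A). It becomes the triple of walls, which always has a witness.

In case (B), take K = [−1/4, M+1/4] × [−1, M+1] and replace v and w by its side walls. In case (A), take K = [−1/4, M+1/4] × [−1/4, M+1] and also replace b = u by the bottom wall. This discards only the witnesses for uv and uw in case (A), and those are not required. ∎

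### 3.4 Proof of Proposition 7

In a simple marked triangulation, consider a 3-cycle through a crossing. By (M2), its other two vertices are consecutive neighbours of the crossing, so the cycle bounds a face.

Therefore a non-facial 3-cycle Δ has only real vertices. It cuts T into two smaller simple marked triangulations T₁ and T₂, each having Δ as a face. Every task of T is a task of T₁ or of T₂.

We prove (A) and then (B), each by induction on the number of vertices.

**(A)** If T is prime, use Lemma 9. Otherwise cut along a non-facial 3-cycle Δ, and let T₁ contain the face uvw. Solve T₁ by induction. The task Δ then has a witness. Solve T₂ by induction, with the vertices of Δ as walls in the arrangement that this witness requires. Apply Lemma 6.

**(B)** There are three cases.

*Case 1: T has two parallel edges.* By (M1), their ends a and a′ are real. Cut along this 2-cycle, and identify its two edges in each half. This gives smaller marked triangulations T₁ and T₂ that together have all the tasks of T. Name them so that v and w are adjacent in T₁. By induction, solve T₁ with walls v, w and solve T₂ with walls a, a′. Insert the second layout at a witness for aa′.

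*Case 2: T is simple, and v and w have a common real neighbour u.* Start with a single rectangle u between the walls v and w. The triple uvw and its three pairs all have witnesses. The cycle uvw cuts T into two simple marked triangulations, possibly equal to K₃. Solve both by (A) and insert them one after the other.

*Case 3: T is simple, and v and w have no common real neighbour.* Then both faces at vw contain crossings. If T is prime, use Lemma 9. Otherwise cut along a non-facial 3-cycle, and let T₁ contain the edge vw. Solve T₁ by induction, and insert a solution of T₂ given by (A). ∎

### 3.5 Completing the proof of Theorem 1

Components can be placed side by side, so assume that G is connected and n ≥ 3. Apply Lemma 5, and then Proposition 7(B) with any adjacent real pair. Thicken the two walls outwards into rectangles, and delete the rectangles of the auxiliary vertices. Every edge of G has a witness, and hence a line of sight.

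For the running time, perform all cuts first. Parallel edges are found by bucket sorting and cut apart by splitting rotation lists. The resulting simple triangulations are decomposed into prime pieces by [9]. The pieces have total size O(n).

Process the pieces from the root down, so that the arrangement of the walls is known when a piece is reached. Each piece requires at most two openings and one rectangular dual. This takes time linear in its size.

No numerical scaling is needed, because visibility depends only on the order of the coordinates. Store the horizontal and vertical orders of the sides and chosen witnesses in two linked lists. Ties within a piece may be broken arbitrarily, since all conditions are open. An insertion splices the two lists of the child next to the two coordinates of the witness. At the end, replace the O(n) coordinates by their ranks. ∎

## 4. Proof of Theorem 2

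### 4.1 Strong visibility

Take an edge ab and 25 disjoint triangles. Join every triangle vertex to both a and b. For each triangle edge, add 25 new vertices adjacent only to the two ends of that edge. Call the resulting graph G.

To see that G is 1-planar, consider one triangle pqr. Draw the wheel with rim a, b, q, p and hub r, and let aq and bp cross in the face bounded by the rim. The edge ab is uncrossed, so the 25 copies can be glued along it. The triangle edges are also uncrossed, so the degree-two vertices can be added alongside them.

Suppose G has a strong RVR, and identify vertices with their rectangles. Call an axis-parallel line *generic* if it contains no side of a rectangle. The rectangles met by a generic line form a path of G, in their order along the line.

**Tame components.** Let c and d be any two vertices. Call a component of G − {c, d}, and each of its vertices, *tame* if none of the eight lines through the sides of c and d meets the interior of one of its rectangles.

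Each of these lines can be shifted slightly to a generic line that still meets all the interiors it met before. Deleting c and d from the corresponding path leaves at most three subpaths. Hence at most 24 components are not tame.

Let z be a tame common neighbour of c and d. Then z lies in a half-strip obtained by sweeping a side of c outwards, and also in such a half-strip of d. The *type* of z is the pair of directions in which it sees c and d.

These two directions differ, since otherwise the nearer of c and d would hide the other. So the two half-strips intersect in a box that lies in the bounding box of c ∪ d.

Adjacent tame common neighbours have the same type. To see this, suppose they see each other vertically. They then lie in the same column between the vertical lines through the sides of c and d. If c spans this column, it does not lie between them, so both see c in the same vertical direction. Otherwise both see c in the same horizontal direction. The same holds for d.

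**The contradiction.** One of the 25 components of G − {a, b} is tame. The vertices of its triangle pqr have a common type (δ₁, δ₂), so they lie in the corresponding box Q.

For each triangle edge, say pq, one of its 25 degree-two vertices z is tame with respect to p and q. Then z lies in the bounding box of p ∪ q, and hence in Q. Generic rays from z in the directions δ₁ and δ₂ eventually reach a and b. So z has a neighbour in each of these directions, and its only neighbours are p and q. Therefore:

> For each two of p, q, r, there is a rectangle, tame with respect to them, that sees one in direction δ₁ and the other in direction δ₂.

Suppose δ₁ and δ₂ are opposite, say vertical. Then the horizontal projections of a, b, p, q, r overlap pairwise. So all ten edges among these vertices are vertical. This gives a planar drawing of K₅, which is impossible.

Suppose instead that δ₁ and δ₂ are perpendicular, say with a below Q and b to its left. Write λ, ρ and τ for the left, right and top coordinates of a rectangle. If a tame rectangle sees p to its left and q below it, then ρ(p) < ρ(q) and τ(p) > τ(q). So we can name the triangle vertices so that

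ρ(p) < ρ(q) < ρ(r) and τ(p) > τ(q) > τ(r).

Reflecting in a diagonal and renaming if necessary, assume that p sees r vertically, at a generic abscissa ξ. Then λ(r) < ξ < ρ(p).

Let q see a at a generic abscissa η. Since η < ρ(r) and τ(r) < τ(q), we must have η < λ(r), as otherwise r would block this line of sight. Hence

λ(q) < η < ξ < ρ(q).

So the vertical line at ξ meets q. By the order of the top sides, it does so between p and r. This contradiction proves (a). ∎

### 4.2 Many crossings are necessary

Draw a triangular prism in the plane, and add both diagonals in each of its three quadrangular faces. Alongside each of the nine prism edges, add N paths of length two. The resulting graph is 1-planar and has 9N + 6 vertices.

Suppose it has an RVR with at most k crossings per edge, where 78k < N. For each prism edge, choose one of its N paths independently and uniformly at random.

For each of the 36 pairs of prism edges, the chosen paths cross with probability at most 2k/N. The probability that some chosen path crosses one of the six diagonals is at most 6k/N. Since 78k/N < 1, some choice avoids all these crossings.

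Adjacent edges never cross in an RVR. So the chosen paths form a plane subdivision of the prism, whose embedding on the sphere is unique. Each diagonal lies in the only face that contains both its ends. Hence the two diagonals of each quadrangle cross exactly once, and there are no other crossings among diagonals.

The six diagonals therefore form a 1-plane graph. Two of its faces are bounded by three turns, and the other three faces by two turns. Whichever face is the outer one, its boundary is a T- or W-obstruction. This contradicts Theorem BLM. So k ≥ N/78, which proves (b). ∎

## 5. Proof of Theorem 3

### 5.1 Angle functions

Let G be a connected 1-plane graph with at least one edge. An *angle* is a gap between consecutive edges at a real vertex. Suppose a face f of G^× has a(f) angles and c(f) corners at crossings. Its *demand* is

$$
d(f)=\begin{cases}2a(f)+c(f)-4 & \text{if } f \text{ is bounded},\\ 2a(f)+c(f)+4 & \text{if } f \text{ is the outer face}.\end{cases}
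$$

An *angle function* α assigns an integer to each angle, with sum 4 at each real vertex and sum d(f) in each face f. The *cost* of a vertex is the sum of max(0, −α(A)) over its angles A.

In an embedding-preserving OPVR, each angle corresponds to a portion of a polygon boundary. Counting convex minus reflex corners on that portion gives an angle function. The cost of a vertex is at most its number of reflex corners.

Conversely, given α, place |α(A)| corners of the appropriate kind at each angle A. This is an orthogonal representation, and Tamassia's algorithm realizes it ([16]; see [6, Lemma 1]). Thus:

**Fact 10.** *We have vc(G) ≤ k if and only if some angle function has cost at most k at every vertex. From such a function α, an OPVR of complexity at most k can be computed with running time and grid side length O(n + Σ|α(A)|).*

### 5.2 The surplus of a set of faces

Let Ψ be a set of faces. Let I(Ψ) be the set of real vertices all of whose angles lie in Ψ. Let ∂Ψ be the set of real vertices with some but not all of their angles in Ψ. Define the *surplus*

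$$
\sigma(\Psi)=4|I(\Psi)|-\sum_{f\in\Psi}d(f).
$$

Regard the faces of Ψ as polygons, and glue them along every edge of G^× that has both sides in Ψ. This gives a compact surface, and σ is additive over its components.

Consider one component. Let χ be its Euler characteristic. Let ε = 1 if it contains the outer face, and ε = 0 otherwise. Suppose its boundary has r corners at real vertices and t corners at crossings. Let the component occupy mⱼ ∈ {1, 2, 3} quadrants at the j-th crossing corner. Then its surplus is

$$
\sigma=4\chi-2r+\sum_{j=1}^{t}(m_j-2)-8\varepsilon. \tag{1}
$$

To verify this, let the component have F faces, E interior edges, I interior real vertices and J interior crossings. It has r + t boundary edges, so

$$
\chi=I+J-E+F,\qquad \sum_f\bigl(a(f)+c(f)\bigr)=2E+r+t,\qquad \sum_f c(f)=4J+\sum_j m_j .
$$

Substituting these into the definition of σ gives (1).

In particular, the set of all faces has surplus 0. The faces inside a B-, W- or T-obstruction have surplus 1, 2 or 1 respectively. This is exactly the weight of the obstruction.

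**Lemma 11.** *Every component with positive surplus consists of the faces inside an obstruction.*

*Proof.* The component is not the whole sphere, so χ ≤ 1. Crossings are pairwise non-adjacent, so t ≤ r. By (1),

σ ≤ 4χ − r − 8ε.

Thus the component is a disk, it avoids the outer face, and r ≤ 3.

Successive real corners on its boundary lie at different vertices, because G has no loops and every crossing has four distinct neighbours. So r is 2 or 3, and these vertices are distinct.

If r = 3, then (1) forces three crossing corners with mⱼ = 3. If r = 2, the list of values mⱼ is (3), (3, 2) or (3, 3). In each case the crossings are distinct, since a crossing has only four quadrants. So the boundary is a cycle of G^×, and the disk is its bounded side.

A corner with mⱼ = 3 is a turn whose front is inside. At a corner with mⱼ = 2, the boundary follows a crossed edge of G. The cycle is therefore a T-, B- or W-obstruction. ∎

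### 5.3 The two inequalities

**Lower bound.** Let α have cost at most k at every vertex. Let Ψ be the set of faces inside an obstruction. The sum of α over the angles of its poles that lie inside it is

$$
\sum_{f\in\Psi}d(f)-4|I(\Psi)|=-\sigma(\Psi),
$$

which is minus its weight. Obstructions with disjoint interiors use disjoint sets of angles. Hence w(𝓕) ≤ k|P(𝓕)| for every family 𝓕 in the theorem.

**Upper bound.** Let k ≥ 0 be an integer with w(𝓕) ≤ k|P(𝓕)| for every such family. Build the following network.

- Each real vertex v has two nodes v⁻ and v⁺, and an arc v⁻ → v⁺ of capacity k. The node v⁺ has supply 4.
- Each face f is a node with demand d(f).
- Each angle of v in f gives arcs f → v⁻ and v⁺ → f of infinite capacity.

Total supply equals total demand, because the set of all faces has surplus 0. Given a feasible integer flow, define α at each angle as the flow on v⁺ → f minus the flow on f → v⁻. This is an angle function of cost at most k.

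By Gale's theorem [7], such a flow exists if the net supply of every node set Z is at most the capacity leaving Z. We may assume that no infinite arc leaves Z. Let Ψ be the set of faces in Z.

Then v⁺ ∈ Z only if v ∈ I(Ψ), and v⁻ ∈ Z for every v ∈ ∂Ψ. So the net supply of Z is at most σ(Ψ), and the capacity leaving Z is at least k|∂Ψ|.

By Lemma 11, the components of Ψ with positive surplus give a family 𝓕 of obstructions with disjoint interiors, possibly empty. All their poles lie in ∂Ψ. Therefore

σ(Ψ) ≤ w(𝓕) ≤ k|P(𝓕)| ≤ k|∂Ψ|.

The flow exists, and Fact 10 gives vc(G) ≤ k. ∎

## 6. Proof of Theorem 4

Call a set H of half-edges a *cover* if every obstruction contains a member of H and every W-obstruction contains at least two. We show that each member of a cover costs at most one reflex corner. We then find a cover with at most four members at each vertex.

**Lemma 12.** *Given a cover H of a connected 1-plane graph G, one can compute in linear time an angle function in which the cost of each vertex is at most its number of incident half-edges in H.*

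*Proof.* Subdivide each half-edge up ∈ H, where u is real, by a new real vertex s. Call the resulting 1-plane graph G′.

On each side of each new edge us, add a pendant edge at u and a pendant edge at s. Let these two edges cross at a point q so that u, s, q bound an empty bounded triangle. We call the edge us with its two triangles a *gadget*. Call the resulting graph G″.

*G″ has no obstruction.* Suppose C″ is one. It is not contained in a gadget, since there the fronts of the turns point outwards. Replace each passage of C″ through a gadget by the original half-edge. This gives a cycle C of G^×.

If C contains j members of H, then C″ has j more real vertices than C. We have j ≥ 1, since otherwise C would be an obstruction missed by H. Every cycle of G^× has at least two real vertices. So j = 1, and C″ is a T-obstruction.

One turn of C″ is u, q, s. The other two make C a W-obstruction that contains only one member of H. This contradicts the definition of a cover.

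*The angle function.* By Theorem BLM, G″ has an embedding-preserving RVR. Deleting the pendant edges and their leaves gives an RVR of G′, and hence an angle function α′ ≥ 0 on G′.

For each gadget and each of its sides i ∈ {1, 2}, let sᵢ be the value of α′ at the angle of s on that side. Let uᵢ be the number of corners of u in the gadget triangle on that side. That triangle has demand 1, so

s₁ + s₂ = 4 and uᵢ + sᵢ ≥ 1.

For an angle A of G at u, define

$$
\alpha(A)=\alpha'(A)+\sum (s_i-2),
$$

where the sum is over the sides of members of H that bound A. The vertex sums are unchanged because s₁ + s₂ = 4. The face sums are correct because removing an angle of s lowers the demand of its face by 2. So α is an angle function on G.

Since α′(A) ≥ Σuᵢ, we have α(A) ≥ Σ(uᵢ + sᵢ − 2). Each term is at least −1. For each gadget, at least one of its two terms is nonnegative, because s₁ ≥ 2 or s₂ ≥ 2. So each member of H adds at most 1 to the cost of its real end. ∎

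We use Schnyder's theorem [14]: the inner edges of a simple plane triangulation can be oriented in linear time so that every inner vertex has outdegree 3 and every outer vertex has outdegree 0.

**Lemma 13.** *Every 3-connected 1-plane graph G has a cover with at most four half-edges at each real vertex. It can be found in linear time.*

*Proof.* Consider the turns that join two given vertices u and z. They pass through distinct crossings and divide the sphere into regions. No edge of G − {u, z} meets them. Since G − {u, z} is connected, all its vertices lie in one region, and the front of every turn faces that region. This has three consequences.

1. At most two turns join u and z.
2. If two such turns both belong to B-obstructions, then they form a W-obstruction. Indeed, otherwise their common front is the unbounded side of their cycle. After the edge uz is added, the unbounded region still lies on the front of one of them. That turn is then in no B-obstruction.
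3. There is at most one W-obstruction. Such an obstruction encloses all vertices except its poles. So its poles are exactly the real vertices on the outer face, and by (1) they determine it.

Draw a curve just behind each turn. These curves form a plane multigraph on V(G). For each pair of vertices joined by a turn, declare one turn *primary*, choosing a turn of a B-obstruction if possible. The other turn, if there is one, is *secondary*. The primary turns form a simple plane graph, and so do the secondary turns.

To *charge* a turn to one of its ends means to put its half-edge at that end into H.

*Primary turns.* Extend their graph to a simple triangulation. If there is a W-obstruction, choose the outer face of this triangulation to contain one of its poles. Take a Schnyder orientation, orient the outer triangle cyclically, and charge each primary turn to its tail. Also charge the secondary turn of the W-obstruction, if it exists, to the chosen pole.

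Each vertex has now been charged at most three times. By (2) and (3), every turn of every B- or W-obstruction is charged.

*Secondary turns.* Keeping the plane embedding, extend their graph to a simple triangulation S with a new outer triangle. Call a 3-cycle of S *bad* if its three edges are secondary turns whose fronts point inside. Every T-obstruction without a primary turn gives a bad cycle. It therefore suffices to charge an edge of every bad cycle, using each vertex at most once more.

Process the prime pieces of S from the outside inwards. In each piece we ensure that every bad inner face has a charged edge.

Consider a piece with outer triangle Δ. Let 𝓑 be the set of its bad inner faces that have no charged edge yet. These faces are pairwise edge-disjoint, because a turn has only one front.

At most two edges of Δ lie on faces of 𝓑. Otherwise Δ would itself be bad and have no charged edge. This is impossible, because Δ is either the new outer triangle or an inner face of a piece already processed.

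Take a Schnyder orientation of the piece, and form a bipartite multigraph as follows. For each f ∈ 𝓑 and each edge e of f, join f to the tail of e if e is an inner edge. If e lies on Δ, join f to a special node ∗.

Each face of 𝓑 has degree 3, each inner vertex has degree at most 3, and ∗ has degree at most 2. By König's theorem, this multigraph has a proper 3-edge-colouring, and one can be found in linear time [15].

Choose a colour that is missing at ∗. It selects one inner edge of every face in 𝓑, and the tails of these edges are distinct inner vertices. Charge each selected edge to its tail.

Every bad cycle is an inner face of some piece, and every vertex is an inner vertex of at most one piece. So H is a cover with at most four members at each vertex.

*Running time.* It remains to recognize the B- and W-obstructions. Bucket sorting yields O(n) candidate cycles, each of length at most four. Along a spanning tree of the dual of G^×, send one unit of flow from every bounded face to the outer face. The net flow across a cycle leaves its bounded side. So this side can be identified in constant time per candidate. ∎

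Lemmas 12 and 13 give, in linear time, an angle function of cost at most 4 at every vertex. It satisfies Σ|α(A)| ≤ 12n. Fact 10 now proves Theorem 4. ∎

## 7. An open problem

The proof of Theorem 1 relies on the fact that a crossing can be treated as a rectangle with one real neighbour on each side. This fails when edges may be crossed twice. We do not know whether every 2-planar graph has a rectangle visibility representation.
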